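\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title[Odd kernels and flat measures]{Odd Calder\'on-Zygmund kernels, flat measures, and a short proof of quasiorthogonality}
\author{Claude}
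\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Tolsa: on an AD regular measure $\mu$, singular integrals with odd kernel of class $\CC^2$ are controlled by the coefficients $\alpha$, and they are bounded in $L^2(\mu)$ when $\mu$ is uniformly rectifiable. The proof rests on the invariance of flat measures under reflections, dilations and translations. A short supplement shows that one derivative of the kernel is enough.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the estimate of odd singular integrals in terms of the distance from a measure to the flat measures.

Let $0<n\leq d$ be integers. A Borel measure $\mu$ on $\R^d$, with support $E$, is $n$-dimensional \emph{AD regular} if $C_0^{-1}r^n\leq\mu(B(x,r))\leq C_0r^n$ for $x\in E$ and $0<r\leq\diam E$. It is \emph{uniformly rectifiable} if in addition there are $\theta,M>0$ such that, for all these $x$ and $r$, some $M$-Lipschitz map $g$ from the ball $B_n(0,r)\subset\R^n$ to $\R^d$ satisfies
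\begin{equation}\label{ur}
\mu\bigl(B(x,r)\cap g(B_n(0,r))\bigr)\geq\theta r^n.
\end{equation}

A \emph{flat} measure is one of the form $c\HH^n_{|L}$, with $c\geq0$ and $L$ an $n$-plane. For a closed ball $B$, put
$$\dist_B(\mu,\nu)=\sup\Bigl\{\Bigl|\int f\,d(\mu-\nu)\Bigr|:\ \Lip(f)\leq1,\ \supp f\subset B\Bigr\}.$$
Let $\DD$ be the dyadic lattice of $\mu$, recalled in Section \ref{secpre}. If $Q\in\DD$ has center $z_Q$ and side length $\ell(Q)$, let $B_Q=B(z_Q,3\ell(Q))$. Tolsa's coefficients and their square sum are
$$\alpha(Q)=\frac1{\ell(Q)^{n+1}}\inf_{\nu\text{ flat}}\dist_{B_Q}(\mu,\nu),\qquad \SSS(\mu)=\sum_{Q\in\DD}\alpha(Q)^2\mu(Q).$$

We work with odd kernels $K:\R^d\setminus\{0\}\to\R$ such that
\begin{equation}\label{ker}
|\nabla^iK(x)|\leq C|x|^{-n-i},\qquad i=0,1,2,
\end{equation}
and we write
$$T_\ve\mu(x)=\int_{|x-y|>\ve}K(x-y)\,d\mu(y),\qquad T_*\mu=\sup_{\ve>0}|T_\ve\mu|,\qquad \pv T\mu=\lim_{\ve\to0}T_\ve\mu.$$
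If $E$ is unbounded, $T_\ve\mu(x)$ means the limit as $R\to\infty$ of the integrals over $\ve<|x-y|\leq R$. We will see that this limit exists on $E$ when $\SSS(\mu)<\infty$. The operator $T_\mu$ is called bounded in $L^2(\mu)$ if the maps $f\mapsto T_\ve(f\mu)$ are bounded uniformly in $\ve$.

Our aim is to prove the following result, which is Theorem 1.3 of \cite{To1}.

\begin{theorem}\label{main}
Let $\mu$ be an $n$-dimensional AD regular measure on $\R^d$, and let $K$ be an odd kernel satisfying \eqref{ker}. Then
\begin{equation}\label{main1}
\|T_*\mu\|_{L^2(\mu)}^2\lesssim\SSS(\mu)+\mu(\R^d).
\end{equation}
If $\SSS(\mu)<\infty$, then $\pv T\mu$ exists $\mu$-a.e., and
\begin{equation}\label{main2}
\|\pv T\mu\|_{L^2(\mu)}^2\lesssim\SSS(\mu).
\end{equation}
If $\mu$ is uniformly rectifiable, then $T_\mu$ is bounded in $L^2(\mu)$.
\end{theorem}

For $\CC^\infty$ kernels the last assertion belongs to the theory of David and Semmes \cite{Da,DS1,DS2}. Tolsa's approach, which has a precedent in Jones' work on the Cauchy integral \cite{Jo2}, is the only proof of the full statement that we know. Mas and Tolsa \cite{MT} adapted its estimates to variation operators. Girela-Sarri\'on \cite{GS} obtained a bound in terms of the coefficients $\beta_2$, using Theorem \ref{main} as an ingredient.

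From \cite{To1} we keep the decomposition $T\mu=\sum_jT_j\mu$, and the idea of estimating $\langle T_j\mu,T_k\mu\rangle$ by freezing $T_j\mu$ on the cubes of the middle generation. What remains after this is the long part of \cite{To1}. There one compares the positions and densities of the approximating planes, symmetrizes over pairs of neighboring cubes, and transports the bilinear form from one plane to another by orthogonal projections. We replace all this by two observations.

First, we translate the flat measures so that they pass through the origin. They are then homogeneous, so the distance between two of them is the same at every scale, and different scales are compared by the triangle inequality (Lemma \ref{geom}). Second, by antisymmetry, the integral of $T_k\mu$ against a bump function $\vphi$ involves only the differences $\vphi(x+h)-\vphi(x)$. We replace $\mu$ by one and the same flat measure, first in $h$ and then in $x$, and the result is zero by translation invariance (Lemma \ref{key}). The same lemma gives the maximal estimate and the principal values, with no appeal to rectifiability.

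No result of \cite{To1} is assumed. The first two assertions are proved from the definitions and the Hardy-Littlewood maximal theorem. The third follows from \eqref{main1} by the $T(1)$ theorem and big pieces, as in \cite{To1}. For this we need the coefficients $\alpha$ only for one convenient measure on a Lipschitz graph, and no corona decomposition.

Some auxiliary devices are borrowed from elsewhere. Transportation distances to measures through a given point are used to study principal values in \cite{JM}, and centers of mass are used to measure flatness in \cite{Vi}. The majorants $w_m$ below are frequency envelopes in the sense of \cite{Ta}.

In Section \ref{seclip}, which is not needed for Theorem \ref{main}, we remove the second derivative.

\begin{theorem}\label{lip}
Theorem \ref{main} holds for every odd, locally Lipschitz kernel on $\R^d\setminus\{0\}$ that satisfies \eqref{ker} a.e.\ for $i=0,1$.
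\end{theorem}

To our knowledge this is new. Two derivatives are assumed in \cite{To1,GS} and in the recent survey \cite{To3}.

\section{Preliminaries}\label{secpre}

The constants implicit in $\lesssim$ and $\approx$ depend on $n$, $d$, $C_0$ and the constant in \eqref{ker}. In Section \ref{secgraph} and Subsection \ref{subur} they may also depend on $\theta$ and on the Lipschitz constants involved. We write $\MM$ for the centered Hardy-Littlewood maximal operator of $\mu$.

The lattice $\DD=\bigcup_j\DD_j$ (see \cite[Appendix 1]{Da}) consists of nested Borel partitions $\DD_j$ of $E$. A cube $Q\in\DD_j$ has side length $\ell(Q)=2^{-j}$ and a center $z_Q\in Q$, and it satisfies $\diam Q\leq\ell(Q)$ and $\mu(Q)\approx\ell(Q)^n$. Cubes of different generations are regarded as different. Put
$$2Q=\{x\in E:\dist(x,Q)\leq\ell(Q)\}.$$
Within one generation these sets have bounded overlap, and $B(x,\ell(Q))\subset B_Q$ for $x\in2Q$.

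If $E$ is bounded, the lattice starts with $\DD_{j_0}=\{E\}$, where $2^{-j_0}\approx\diam E$, and all indices of scale are understood to be at least $j_0$. In this case $\alpha(E)\approx1$, because a flat measure that is close to $\mu$ in $\frac13B_E$ has comparable mass well inside $B_E\setminus\frac13B_E$, where $\mu$ vanishes. So adding a few generations at the top changes $\SSS(\mu)$ by a bounded factor, and we may assume that $2^{-j_0}\geq8\diam E$. (Giving $B_Q$ the radius $3\diam Q$ also changes $\SSS(\mu)$ by a bounded factor, as one sees by passing to ancestors.)

Fix a smooth radial function $\psi$ with $\chi_{B(0,1/8)}\leq\psi\leq\chi_{B(0,1/4)}$, and let $\psi_j(x)=\psi(2^jx)$. For each $m$, fix also smooth functions $\vphi_Q\geq0$, $Q\in\DD_m$, whose sum is $1$ on $E$. We take $\vphi_Q$ supported in the $\frac14\ell(Q)$-neighborhood of $Q$, with $\vphi_Q\gtrsim1$ on $Q$ and $|\nabla^i\vphi_Q|\lesssim2^{im}$ for $i\leq2$.

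The following three classical results are used only for the last assertion of the theorem.

\begin{theorema}[The $T(1)$ theorem \cite{DJ}]
Let $k$ be an antisymmetric kernel on $\R^n$, locally Lipschitz off the diagonal, with $|\nabla^ik(u,v)|\leq C|u-v|^{-n-i}$ for $i=0,1$. Let $k_\ve f(u)=\int_{|u-v|>\ve}k(u,v)f(v)\,dv$. If $\int_I|k_\ve\chi_I|^2\leq C|I|$ for all cubes $I$ and all $\ve>0$, then the operators $k_\ve$ are bounded in $L^2(\R^n)$, uniformly in $\ve$.
\end{theorema}

\begin{theoremb}[Big pieces]
Let $\mu$ be AD regular and let $K$ satisfy \eqref{ker} for $i=0,1$. Suppose that for all $x\in E$ and $0<r\leq\diam E$ there is an AD regular set $\Gamma$ such that $\mu(B(x,r)\cap\Gamma)\geq cr^n$ and $T_{\HH^n|\Gamma}$ is bounded in $L^2(\HH^n_{|\Gamma})$, with all constants independent of $x$ and $r$. Then $T_\mu$ is bounded in $L^2(\mu)$.
\end{theoremb}

This is David's good $\lambda$ argument. See \cite[Proposition III.3.2]{Da} and \cite[Proposition I.1.28]{DS2}, or \cite[Chapter 2]{To2} for general standard kernels.

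\begin{theoremc}[Jones \cite{Jo1}]
Let $g$ be an $M$-Lipschitz map from a cube $I\subset\R^n$ to $\R^d$, and let $\delta>0$. There are compact sets $A_1,\dots,A_N\subset I$, on each of which $g$ is $\Lambda$-bilipschitz, such that $g(I\setminus\bigcup_iA_i)$ has $n$-dimensional Hausdorff content at most $\delta|I|$. Here $N$ and $\Lambda$ depend only on $n,d,M,\delta$.
\end{theoremc}

\section{The coefficients $\alpha$ and flat measures through the origin}\label{secalpha}

We begin by normalizing the approximating measures, as in \cite[Lemma 3.1]{To1}.

\begin{lemma}\label{choice}
For $Q\in\DD$ we have $\alpha(Q)\lesssim1$. Moreover, there is a flat measure $\LL_Q=c_Q\HH^n_{|L_Q}$ such that $c_Q\lesssim1$, the plane $L_Q$ contains a point $x_Q\in B(z_Q,\ell(Q))$, and
$$\dist_{B_Q}(\mu,\LL_Q)\lesssim\alpha(Q)\ell(Q)^{n+1}.$$
\end{lemma}

\begin{proof}
Let $\ell=\ell(Q)$. Taking $c=1$ and any plane through $z_Q$ gives a distance $\lesssim\ell^{n+1}$. This proves the first claim, and also the second unless $\alpha(Q)$ is less than a small constant $\ve_0$. Suppose that $\dist_{B_Q}(\mu,c\HH^n_{|L})<\ve_0\ell^{n+1}$. Testing with $(\ell-|y-z_Q|)_+$ shows that $L$ meets $B(z_Q,\ell)$, and then testing with $(2\ell-|y-z_Q|)_+$ shows that $c\lesssim1$. By compactness, there is a minimizer with these two properties.
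\end{proof}

We collect the coefficients near a point $x\in E$ in the function
$$w_m(x)=\sum_i2^{-|i-m|/4}\sum_{P\in\DD_i}\alpha(P)\chi_{2P}(x).$$
Clearly $w_m\lesssim1$, and $\alpha(Q)\leq w_m$ on $2Q$ for $Q\in\DD_m$. By the definition, bounded overlap and Cauchy-Schwarz,
\begin{equation}\label{env}
w_j\leq2^{|j-m|/4}w_m,\qquad\sum_m\|w_m\|_{L^2(\mu)}^2\lesssim\SSS(\mu).
\end{equation}
If $\SSS(\mu)<\infty$, then $\alpha(P)\lesssim\min(1,2^{in/2}\SSS(\mu)^{1/2})$ for $P\in\DD_i$. Since $-|i-j|\leq j-i$, this gives
\begin{equation}\label{decay}
\sup_Ew_j\leq C(\mu)\,2^{j/4}.
\end{equation}

Let $V_Q$ be the linear subspace parallel to $L_Q$, and let $\nu_Q=c_Q\HH^n_{|V_Q}$. Let $\mu_x$ be the measure $\mu$ seen from $x$, that is, $\int f\,d\mu_x=\int f(y-x)\,d\mu(y)$. For a difference $\sigma$ of Radon measures, define the seminorm
$$[\sigma]_j=2^{j(n+1)}\sup\Bigl\{\Bigl|\int f\,d\sigma\Bigr|:\ \Lip(f)\leq1,\ \supp f\subset B(0,2^{-j})\Bigr\}.$$
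Then $[\sigma]_{j+1}\leq2^{n+1}[\sigma]_j$. By homogeneity,
\begin{equation}\label{cone}
[\nu_P-\nu_Q]_j\ \text{ does not depend on }j.
\end{equation}

The next lemma contains all the geometry that we need. Its first inequality is a variant of \cite[Lemma 5.2]{To1}, which is proved there by a stopping time argument.

\begin{lemma}\label{geom}
If $Q\in\DD_m$ and $x\in2Q$, then
\begin{align}
\dist(x,L_Q)&\lesssim2^{-m}w_m(x),\label{g1}\\
[\mu_x-\nu_Q]_j&\lesssim2^{|j-m|/4}w_m(x)\qquad\text{for all }j.\label{g2}
\end{align}
\end{lemma}

\begin{proof}
Put $Q_m=Q$, and for $i\neq m$ let $Q_i$ be the cube of $\DD_i$ containing $x$. Let $p_i$ be the orthogonal projection of $x$ onto $L_{Q_i}$, so that $|x-p_i|\leq3\cdot2^{-i}$.

Fix $i$, and let $b$ be the center of mass of the measure $\psi_{i+1}(y-x)\,d\mu(y)$, whose total mass is $\approx2^{-in}$. For $l\in\{i,i+1\}$, the vector function $y\mapsto\psi_{i+1}(y-x)(y-p_l)$ is $C$-Lipschitz and supported in $B_{Q_l}$. On $L_{Q_l}$ it is odd about $p_l$, so its integral against $\LL_{Q_l}$ is zero. Its integral against $\mu$ is therefore $\lesssim2^{-i(n+1)}\alpha(Q_l)$, which means that $|b-p_l|\lesssim2^{-i}\alpha(Q_l)$. Hence $|p_i-p_{i+1}|\lesssim2^{-i}w_i(x)$. Since $p_i\to x$, summing over $i\geq m$ with \eqref{env} gives \eqref{g1}.

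Seen from $x$, the measure $\LL_{Q_i}$ is the translate of $\nu_{Q_i}$ by $p_i-x$. So \eqref{g1}, applied to $Q_i$, gives
$$[\mu_x-\nu_{Q_i}]_i\lesssim\alpha(Q_i)+2^i|x-p_i|\lesssim w_i(x).$$
By \eqref{cone}, for every $j$,
$$[\nu_{Q_i}-\nu_{Q_{i+1}}]_j\leq[\mu_x-\nu_{Q_i}]_{i+1}+[\mu_x-\nu_{Q_{i+1}}]_{i+1}\lesssim w_i(x).$$
Thus $[\mu_x-\nu_Q]_j\lesssim\sum_iw_i(x)$, where $i$ runs from $\min(j,m)$ to $\max(j,m)$. Now \eqref{g2} follows from \eqref{env}.
\end{proof}

\section{The coefficients $\alpha$ on Lipschitz graphs}\label{secgraph}

The following special case of \cite[Theorem 1.1]{To1} is enough for us. We use the image of Lebesgue measure rather than surface measure, so there is no density to estimate.

\begin{lemma}\label{graph}
Let $g:\R^n\to\R^d$ be Lipschitz, let $G(u)=(g(u),u)$, and let $I\subset\R^n$ be a cube. The image $\sigma$ of $\chi_I\,du$ under $G$ is AD regular, and $\SSS(\sigma)\lesssim|I|$, with constants independent of $I$.
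\end{lemma}

\begin{proof}
The regularity is clear, as $G$ is bilipschitz. Put $\Omega(u,r)=r^{-n-1}\inf_q\int_{B(u,r)}|g-q|$, where $q$ runs over the affine maps. We recall the proof of Dorronsoro's estimate \cite{Do}
\begin{equation}\label{dor}
\int_I\int_0^{C\ell(I)}\Omega(u,r)^2\,\frac{dr}r\,du\lesssim|I|.
\end{equation}
After subtracting a constant and multiplying by a cutoff, we may assume that $g$ has compact support and $\int|\nabla g|^2\lesssim|I|$. Let $\phi_r$ be a smooth radial mollifier at scale $r$, and take for $q$ the first order Taylor polynomial of $g*\phi_r$ at $u$. For $|y|\leq1$, the function $u\mapsto(g-q)(u+ry)$ is obtained from $g$ by the Fourier multiplier
$$e^{iry\cdot\xi}-\widehat{\phi_1}(r\xi)(1+iry\cdot\xi)=O\bigl(\min(r^2|\xi|^2,1)\bigr).$$
Since $\int_0^\infty\min(r^4|\xi|^4,1)\,r^{-3}dr\approx|\xi|^2$, Cauchy-Schwarz and Plancherel give \eqref{dor}.

Now let $Q$ be a cube of the lattice of $\sigma$, with side length $\ell$ and center $G(u_Q)$. Suppose first that $B(u_Q,3\ell)\subset I$. For affine $q$, the image of Lebesgue measure under $u\mapsto(q(u),u)$ is flat. If $f$ is $1$-Lipschitz and supported in $B_Q$, then $|f(g(u),u)-f(q(u),u)|$ is at most $|g(u)-q(u)|$, and it vanishes outside $B(u_Q,3\ell)$. Hence
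$$\alpha(Q)\lesssim\Omega(u_Q,3\ell)\lesssim\Omega(u,r)\qquad\text{if }G(u)\in Q,\quad4\ell\leq r\leq8\ell.$$
By \eqref{dor}, these cubes contribute $\lesssim|I|$ to $\SSS(\sigma)$. The other cubes of side length $\ell$ lie over the $4\ell$-neighborhood of $\partial I$, so their total measure is $\lesssim\ell\,\ell(I)^{n-1}$. For them we use $\alpha\lesssim1$ and sum over $\ell\lesssim\ell(I)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

\subsection{Boundedness on uniformly rectifiable measures}\label{subur}
We first deduce the last assertion from \eqref{main1}. Let $\eta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\Lambda\geq1$ and $(x,t)\in\R^d\times\R^n$, put
$$K^\Lambda(x,t)=\eta\Bigl(\frac{|t|}{\Lambda|x|}\Bigr)K(x),\qquad K^\Lambda(0,t)=0.$$
This is an odd kernel on $\R^{d+n}$ satisfying \eqref{ker}, and it equals $K(x)$ when $|t|\leq\Lambda|x|$.

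Let $\Phi:\R^n\to\R^d$ be $\Lambda$-bilipschitz and let $G(u)=(\Phi(u),u)$. The kernel
$$k(u,v)=K(\Phi(u)-\Phi(v))=K^\Lambda(G(u)-G(v))$$
satisfies the pointwise conditions of Theorem A. Its truncations with respect to $|u-v|$, $|\Phi(u)-\Phi(v)|$ and $|G(u)-G(v)|$ differ by operators dominated by the maximal operator of $\R^n$. So Lemma \ref{graph} and \eqref{main1}, applied to $\sigma$ and $K^\Lambda$, give the testing condition of Theorem A. On $\Gamma=\Phi(\R^n)$ the image of Lebesgue measure is comparable to $\HH^n$. We conclude that $T_{\HH^n|\Gamma}$ is bounded in $L^2(\HH^n_{|\Gamma})$. This holds in every ambient dimension.

Now let $\mu$ be uniformly rectifiable. Take $g$ as in \eqref{ur} and extend it to a Lipschitz map on $\R^n$. Since $\mu$ is bounded by a multiple of Hausdorff content, Theorem C with $\delta$ small gives a compact set $A$ on which $g$ is bilipschitz and such that $\mu(B(x,r)\cap g(A))\gtrsim r^n$. Let $\pi:\R^d\to\R^n$ be a Lipschitz extension of $(g_{|A})^{-1}$. Following a standard extension trick, put
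$$\Phi(u)=\bigl(g(u),\,u-\pi(g(u))\bigr)\in\R^{d+n}.$$
This map is bilipschitz, because $(y,t)\mapsto t+\pi(y)$ is a Lipschitz left inverse, and $\Phi(A)=g(A)\times\{0\}$. So Theorem B applies to $\mu$, regarded as a measure on $\R^d\times\{0\}$, and to the kernel $K^1$, which agrees with $K$ there. Hence $T_\mu$ is bounded in $L^2(\mu)$.

It remains to prove \eqref{main1} and \eqref{main2}, and for this we may assume that $\SSS(\mu)<\infty$.

\subsection{Two estimates for the pieces $T_j\mu$}
Let $K_j=(\psi_j-\psi_{j+1})K$ and $T_j\mu=K_j*\mu$. The kernel $K_j$ is odd, it is supported in $B(0,2^{-j-2})$, and $|\nabla^iK_j|\lesssim2^{j(n+i)}$ for $i\leq2$. Odd functions have integral zero against every $\nu_Q$, so \eqref{g2} and \eqref{env} give
\begin{equation}\label{size}
|T_j\mu|\lesssim w_j\leq2^{|j-m|/4}w_m\qquad\text{on }E.
\end{equation}
The next lemma says that, on a given cube, the coarser pieces are almost constant and the finer pieces have almost zero mean. Part (a) plays the role of \cite[Lemma 6.1]{To1}, and part (b) replaces \cite[Section 6.2]{To1}.

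\begin{lemma}\label{key}
Let $Q\in\DD_m$ and $j\leq m\leq k$.
\begin{itemize}
\item[(a)] There is a constant $t_{j,Q}$ such that $|T_j\mu-t_{j,Q}|\lesssim2^{-(m-j)/2}w_m$ on $2Q$.
\item[(b)] $\displaystyle\Bigl|\int\vphi_Q\,T_k\mu\,d\mu\Bigr|\lesssim2^{-(k-m)/2}\int_{2Q}w_m\,d\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $m-j\leq5$, take $t_{j,Q}=0$ and use \eqref{size}. Otherwise take $t_{j,Q}=T_j\mu(x_Q)$. For $x\in2Q$ put $v=x_Q-x$, so that $|v|\leq3\cdot2^{-m}$ and $\dist(v,V_Q)=\dist(x,L_Q)$. Then
$$t_{j,Q}-T_j\mu(x)=\int\bigl(K_j(v-h)-K_j(-h)\bigr)\,d(\mu_x-\nu_Q)(h)+K_j*\nu_Q(v).$$
The integrand is supported in $B(0,2^{-j})$ and has Lipschitz constant $\lesssim2^{j(n+2)-m}$. The function $K_j*\nu_Q$ is $C2^j$-Lipschitz, and it vanishes on $V_Q$ by oddness. Hence, by Lemma \ref{geom},
$$|t_{j,Q}-T_j\mu(x)|\lesssim2^{j-m}[\mu_x-\nu_Q]_j+2^j\dist(x,L_Q)\lesssim2^{-3(m-j)/4}w_m(x).$$

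(b) Put
$$H(x,h)=K_k(h)\bigl(\vphi_Q(x+h)-\vphi_Q(x)\bigr),\qquad H_Q(x)=\int H(x,h)\,d\nu_Q(h).$$
Note that $H(x,h)=0$ unless $|h|\leq2^{-k-2}$ and $\dist(x,Q)\leq\ell(Q)/2$. By the oddness of $K_k$,
\begin{align*}
2\int\vphi_Q\,T_k\mu\,d\mu&=\iint H(x,h)\,d\mu_x(h)\,d\mu(x)\\
&=\int_{2Q}\int H(x,h)\,d(\mu_x-\nu_Q)(h)\,d\mu(x)+\int H_Q\,d\mu.
\end{align*}
As a function of $h$, $H$ has Lipschitz constant $\lesssim2^{kn+m}$. So the inner integral in the first term is
$$\lesssim2^{m-k}[\mu_x-\nu_Q]_k\lesssim2^{-3(k-m)/4}w_m(x).$$
For the second term, $|\nabla_xH|\lesssim2^{kn-k+2m}$, so $\Lip(H_Q)\lesssim2^{2m-k}$. Also $\supp H_Q\subset B_Q$. Since $\LL_Q$ is invariant under translation by every $h\in V_Q$, Fubini gives $\int H_Q\,d\LL_Q=0$. Therefore
\[
\Bigl|\int H_Q\,d\mu\Bigr|\lesssim2^{2m-k}\,2^{-m(n+1)}\alpha(Q)\lesssim2^{m-k}\int_{2Q}w_m\,d\mu.\qedhere
\]
\end{proof}

\subsection{Quasiorthogonality}\label{subqo}
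Let $j\leq k$ and $m=\lfloor(j+k)/2\rfloor$. In $L^2(\mu)$ we have
$$\langle T_j\mu,T_k\mu\rangle=\sum_{Q\in\DD_m}\int\vphi_Q\,(T_j\mu-t_{j,Q})\,T_k\mu\,d\mu+\sum_{Q\in\DD_m}t_{j,Q}\int\vphi_Q\,T_k\mu\,d\mu.$$
For the first sum we use Lemma \ref{key}(a) and \eqref{size}. These two estimates also give $|t_{j,Q}|\lesssim2^{(m-j)/4}\inf_{2Q}w_m$, which we combine with Lemma \ref{key}(b) in the second sum. The result is
$$|\langle T_j\mu,T_k\mu\rangle|\lesssim2^{-(k-j)/8}\|w_m\|_{L^2(\mu)}^2.$$
A pair $(j,k)$ is determined by $k-j$ and $m$, so \eqref{env} yields $\sum_{j,k}|\langle T_j\mu,T_k\mu\rangle|\lesssim\SSS(\mu)$. Thus the series $F=\sum_jT_j\mu$ converges in $L^2(\mu)$, and
\begin{equation}\label{F}
\|F\|_{L^2(\mu)}^2\lesssim\SSS(\mu).
\end{equation}

\subsection{The maximal operator and principal values}\label{subpv}
Let $U_m=\sum_{j\leq m}T_j\mu$. By \eqref{size} and \eqref{decay}, this series converges uniformly on $E$. As in Cotlar's inequality, we compare $U_m$ with an average of $F$. For $x\in Q\in\DD_m$, put
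$$P_mf(x)=\int\vphi_Qf\,d\mu\Big/\int\vphi_Q\,d\mu.$$
Then $|P_mf|\lesssim\MM f$, and $P_mf\to f$ at the Lebesgue points of $f$. Summing Lemma \ref{key}(a) over $j\leq m$ shows that $U_m$ differs from a constant by $O(w_m)$ on $2Q$. Summing Lemma \ref{key}(b) over $k>m$ shows that $|P_m(F-U_m)|\lesssim\MM w_m$. Hence
$$|U_m-P_mF|\leq|U_m-P_mU_m|+|P_m(F-U_m)|\lesssim w_m+\MM w_m.$$
By \eqref{env} and the maximal theorem, $\sum_m\int(w_m+\MM w_m)^2\,d\mu\lesssim\SSS(\mu)$. Together with \eqref{F}, this gives
\begin{equation}\label{smooth}
\bigl\|\sup_m|U_m|\bigr\|_{L^2(\mu)}^2\lesssim\SSS(\mu),\qquad U_m\to F\ \text{ and }\ w_m\to0\quad\mu\text{-a.e.\ as }m\to\infty.
\end{equation}

It remains to pass to sharp truncations. Given $\ve>0$ (less than $\diam E$, as we may assume), choose $m$ with $2^{-m-2}<\ve\leq2^{-m-1}$, and put
$$D_\ve(x)=\int_{|h|\leq\ve}(1-\psi_{m+1}(h))K(-h)\,d\mu_x(h).$$
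We claim that
\begin{equation}\label{sharp}
|D_\ve(x)|\lesssim\delta+\delta^{-1}w_m(x)\qquad\text{for }x\in E,\quad0<\delta\leq1/2.
\end{equation}
Indeed, let $x\in Q\in\DD_m$. Replace $\chi_{B(0,\ve)}$ by the radial function that decreases linearly from $1$ to $0$ on the shell $\Sigma=\{\ve\leq|h|\leq(1+\delta)\ve\}$. The new integrand is odd, with Lipschitz constant $\lesssim\delta^{-1}2^{m(n+1)}$, so its integral is $\lesssim\delta^{-1}w_m(x)$ by \eqref{g2}. The error is $\lesssim2^{mn}\mu_x(\Sigma)$. The function $(1-\dist(h,\Sigma)/(\delta\ve))_+$ majorizes $\chi_\Sigma$, is supported in $B(0,2^{-m})$, and has $\nu_Q$-integral $\lesssim\delta2^{-mn}$. Testing \eqref{g2} with it gives $2^{mn}\mu_x(\Sigma)\lesssim\delta+\delta^{-1}w_m(x)$, and \eqref{sharp} follows.

If $E$ is bounded, then $T_\ve\mu=U_m-D_\ve$ on $E$. The same identity holds if $E$ is unbounded. In fact, if $p$ is the index associated with $R>\ve$, then
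$$\int_{\ve<|x-y|\leq R}K(x-y)\,d\mu(y)=U_m(x)-U_p(x)-D_\ve(x)+D_R(x),$$
and $U_p(x)$ and $D_R(x)$ tend to $0$ as $R\to\infty$, by \eqref{decay} and \eqref{sharp}.

Taking $\delta=1/2$ in \eqref{sharp}, we get $T_*\mu\leq\sup_m|U_m|+C$ on $E$, so \eqref{main1} follows from \eqref{smooth}. By \eqref{smooth} and \eqref{sharp}, $D_\ve\to0$ $\mu$-a.e.\ as $\ve\to0$. Thus $\pv T\mu=F$ $\mu$-a.e., and \eqref{main2} is \eqref{F}. Theorem \ref{main} is proved. \qed

\section{Lipschitz kernels}\label{seclip}

\begin{proof}[\bf Proof of Theorem \ref{lip}]
The bound on $\nabla^2K$ was used only in Lemma \ref{key}(a), in the case $m-j>5$. We will prove that estimate without it, with $w_m+\MM w_m$ in place of $w_m$. These larger functions are bounded and still satisfy \eqref{env} and \eqref{decay}, so the rest of Section \ref{secproof} applies to them unchanged.

Let $x\in2Q$, and let $u$ be the orthogonal projection of $x_Q-x$ onto $V_Q$. Since $T_j\mu$ is $C2^j$-Lipschitz, \eqref{g1} gives $|T_j\mu(x_Q)-T_j\mu(x+u)|\lesssim2^{j-m}w_m(x)$. It remains to estimate
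$$T_j\mu(x+u)-T_j\mu(x)=2^{j(n+1)}\int\bigl(g(y-u)-g(y)\bigr)\,d\mu(y),$$
where $g(y)=2^{-j(n+1)}K_j(x-y)$ is $C$-Lipschitz.

Let $p=m-5$, and let $g_i$ be a mollification of $g$ at scale $2^{-i}/10$. Write
$$g=g_j+\sum_{j<i<p}(g_i-g_{i-1})+(g-g_{p-1}),$$
and number the terms by $i=j,\dots,p$. The $i$-th term is $O(2^{-i})$, its gradient is $O(1)$, and for $i<p$ its second derivatives are $O(2^i)$. With a smooth partition of unity, split it into pieces $g_B$ with the same bounds, supported in balls $B$ of radius $2^{-i}/10$. We take these balls centered in $B(x,2^{-j-1})$ and such that the balls $4B$ have bounded overlap.

Since $|u|\leq3\cdot2^{-m}$, the function $f_B=g_B(\cdot-u)-g_B$ is supported in $2B$, and $\Lip(f_B)\lesssim2^{i-m}$. Since $u\in V_Q$, it has integral zero against every translate of $\nu_Q$. We may assume that $2B$ meets $E$, so that $\mu(4B)\gtrsim2^{-in}$. For every $y\in E\cap4B$ we have $2B\subset B(y,2^{-i})$, and therefore
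$$\Bigl|\int f_B\,d\mu\Bigr|\lesssim2^{-m-in}[\mu_y-\nu_Q]_i.$$
Let $R$ be the cube of $\DD_j$ containing $x$. Then $y\in2R$, so \eqref{cone} and \eqref{g2} give
\begin{align*}
[\mu_y-\nu_Q]_i&\leq[\mu_y-\nu_R]_i+[\mu_x-\nu_R]_j+[\mu_x-\nu_Q]_j\\
&\lesssim2^{(i-j)/4}w_j(y)+2^{(m-j)/4}w_m(x).
\end{align*}
Average over $y\in4B$ with respect to $\mu$, and then sum over $B$ and over $i$. As the balls $4B$ lie in $B(x,2^{-j})$, we obtain
\begin{align*}
|T_j\mu(x+u)-T_j\mu(x)|&\lesssim2^{-3(m-j)/4}\bigl(\MM w_j(x)+(m-j)w_m(x)\bigr)\\
&\lesssim2^{-(m-j)/2}\bigl(\MM w_m(x)+w_m(x)\bigr),
\end{align*}
by \eqref{env}. This is the required estimate.
\end{proof}

\begin{thebibliography}{DS2}

\bibitem[Da]{Da} G. David, {\em Wavelets and singular integrals on curves and surfaces,} Lecture Notes in Math. 1465, Springer, 1991.

\bibitem[DJ]{DJ} G. David and J.-L. Journ\'e, {\em A boundedness criterion for generalized Calder\'on-Zygmund operators,} Ann. of Math. 120 (1984), 371--397.

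\bibitem[DS1]{DS1} G. David and S. Semmes, {\em Singular integrals and rectifiable sets in $\R^n$: Beyond Lipschitz graphs,} Ast\'erisque 193 (1991).

\bibitem[DS2]{DS2} G. David and S. Semmes, {\em Analysis of and on uniformly rectifiable sets,} Math. Surveys and Monographs 38, Amer. Math. Soc., 1993.

\bibitem[Do]{Do} J.R. Dorronsoro, {\em A characterization of potential spaces,} Proc. Amer. Math. Soc. 95 (1985), 21--31.

\bibitem[GS]{GS} D. Girela-Sarri\'on, {\em Geometric conditions for the $L^2$-boundedness of singular integral operators with odd kernels with respect to measures with polynomial growth in $\R^d$,} arXiv:1505.07264.

\bibitem[JM]{JM} B. Jaye and T. Merch\'an, {\em On the problem of existence in principal value of a Calder\'on-Zygmund operator on a space of non-homogeneous type,} Proc. London Math. Soc. 121 (2020).

\bibitem[Jo1]{Jo1} P.W. Jones, {\em Lipschitz and bi-Lipschitz functions,} Rev. Mat. Iberoam. 4 (1988), 115--121.

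\bibitem[Jo2]{Jo2} P.W. Jones, {\em Square functions, Cauchy integrals, analytic capacity, and harmonic measure,} Lecture Notes in Math. 1384, Springer, 1989, 24--68.

\bibitem[MT]{MT} A. Mas and X. Tolsa, {\em Variation and oscillation for singular integrals with odd kernel on Lipschitz graphs,} arXiv:1101.1734.

\bibitem[Ta]{Ta} T. Tao, {\em Global regularity of wave maps I. Small critical Sobolev norm in high dimension,} Internat. Math. Res. Notices (2001), 299--328.

\bibitem[To1]{To1} X. Tolsa, {\em Uniform rectifiability, Calder\'on-Zygmund operators with odd kernel, and quasiorthogonality,} Proc. London Math. Soc. 98 (2009), 393--426; arXiv:0805.1053.

\bibitem[To2]{To2} X. Tolsa, {\em Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on-Zygmund theory,} Birkh\"auser, 2014.

\bibitem[To3]{To3} X. Tolsa, {\em Interactions between quantitative rectifiability, singular integrals, and boundary value problems for harmonic functions,} arXiv:2607.16457.

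\bibitem[Vi]{Vi} M. Villa, {\em A square function involving the center of mass and rectifiability,} Math. Z. 301 (2022).

\end{thebibliography}
\end{document}
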